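# Coherence for Coproducts in Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intensional Martin-Löf type theory with a hierarchy of universes is considered with disjoint unions that satisfy the $\eta$ law. A coherence theorem reduces equality of its terms to equality in the simply typed lambda calculus with coproducts. Hence definitional equality is decidable, which answers an open question. The modalities of $S5$ are faithfully contained in this theory, alongside the positive connectives and the quantifiers.

*Mathematics Subject Classification (2020):* 03B38, 03F07, 03G30, 03B25, 03B45, 18A15, 18A40

*Keywords:* identity of deductions, categorial coherence, dependent type, coproduct, $\eta$ law, decidability, gluing, trijunction

## 1 Introduction

A *coproduct* in type theory is a disjoint union $A+B$ that satisfies both the $\beta$ laws, which say how a definition by cases computes, and the $\eta$ law, which says that every function on $A+B$ is a definition by cases. Our subject is intensional Martin-Löf type theory with coproducts in this sense. Equality will always mean definitional equality, which is identity of deductions when terms are read as deductions. We prove that this equality is decidable.

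The question belongs to the programme within which Došen and Petrić studied modalities [DP11]. There a system of deductions is a freely generated category, and a coherence theorem reduces its equality to equality in a simpler structure. They showed that the modalities of $S5$ arise from a *trijunction*, a functor with adjoints on both sides. They recalled two further trijunctions of logic: the one that gives disjunction and conjunction, and the one that gives the quantifiers. They stopped short of adding connectives to modalities, because the resulting distributive isomorphisms do not fit their relational models.

Type theory contains all these trijunctions at once, together with implication, induction and higher-order quantification, provided that $\Pi$, $\Sigma$ and $+$ satisfy their $\eta$ laws. With the $\eta$ laws of $\Pi$ and $\Sigma$ equality is known to be decidable (for the methods see [AOV18] and [C19]). With the $\eta$ law of the empty type, of the natural numbers or of identity types it is undecidable (see [CH26], Remark 3.4, [OS99] and [H95]). Binary coproducts are the remaining case. Cavallo and Höfer ([CH26], Remark 3.4) record it as an open problem, and refer to a discussion by Shulman, Kovács and others.

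For simple types the matter is settled. Decidability with coproducts was proved by Ghani [G95], and by Altenkirch, Dybjer, Hofmann and Scott [ADHS01], who used sheaves on contexts constrained by the outcomes of case distinctions. Completeness for sets is due to Dougherty and Subrahmanyam [DS00], and the empty type is treated by Scherer [S17]. For dependent types, Coquand and Jaber [CJ10] considered case distinctions on the values of one generic binary sequence, and Maillard [M24] announced work towards the $\eta$ law for Booleans.

The simply typed normal forms do not carry over directly. They move a case distinction out of an abstraction when it does not depend on the bound variable, and they discard impossible branches. With dependent types, the first step needs a strengthening theorem. The second needs a test for the consistency of a branch, and in an inconsistent branch all types of a universe are equal. Both tools are ordinarily obtained from normalization, so they are not available while normalization is being proved.

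We avoid both steps. To every term we assign a simply typed *code*, which is not unique, and which may contain misplaced case distinctions and impossible branches. Our coherence theorem says:

> *Two terms are equal in type theory if and only if their codes are equal in the simply typed lambda calculus with coproducts.*

Sections 2 and 3 introduce the theory and the codes. In Section 4 we localize the syntax at ultrafilters of Boolean terms. In Section 5 we build a model, which is used twice in Section 6: to show that codes exist, and to show that equal terms have equal codes. The converse is proved in Section 7. Section 8 derives decidability, and Section 9 returns to the modalities of $S5$.

The model of Section 5 adapts Coquand's normalization model [C19], glued along a functor as in [KHS19]. Its reflection and reification maps go back to [F75] and [BS91]. The view of a set with an if-then-else operation as a sheaf on a Stone space is in Bergman [B91]. Section 7 is a Henkin construction, related to the model existence argument of Brown and Smolka [BS10]. What we add is the reduction to codes, and the localization that lets these methods work without strengthening or consistency tests.

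Our proof uses essentially that every type belongs to a universe, and we make no claim for theories without this property. We work in set theory with an infinite chain of Grothendieck universes, the least of which contains the natural numbers. The reader is assumed to know categories with families [D96] and the internal language of presheaf categories.

## 2 The category $\mathbb T$

The category $\mathbb T$ is the freely generated category with families with the structure described below. Its objects are contexts and its arrows are substitutions. Over each context there are types of the levels $0,1,2,\dots$, and terms of these types. Each term has one type, whose level is the level of the term.

All these things are equivalence classes of well-formed expressions, and both well-formedness and equality of expressions are recursively enumerable. We use named variables and do not write weakenings.

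For each $i$ there is a type $U_i$ of level $i+1$, whose terms are in natural bijection with the types of level $i$. We do not write this bijection. For $A$ and $B$ of levels $i$ and $j$ there is a type $\Pi(x{:}A)B$ of level $\max(i,j)$, with the $\beta$ and $\eta$ laws.

The remaining structure may now be given by closed constants, at all levels, with their usual types:

| type | introduction | elimination |
|---|---|---|
| $1:U_i$ | $\ast$ | |
| $\Sigma(A,B):U_{\max(i,j)}$, for $A:U_i$, $B:A\to U_j$ | $\mathsf{pair}(A,B,a,b)$ | $\mathsf{fst}(A,B,w)$, $\mathsf{snd}(A,B,w)$ |
| $A+B:U_i$, for $A,B:U_i$ | $\mathsf{inl}(A,B,a)$, $\mathsf{inr}(A,B,b)$ | $\mathsf{case}(A,B,C,f,g,w):Cw$ |
| $N:U_0$ | $\mathsf{zero}$, $\mathsf{suc}(m)$ | $\mathsf{rec}(C,z,s,w):Cw$ |
| $\mathsf{Id}(A,a,a'):U_i$, for $A:U_i$ | $\mathsf{refl}(A,a)$ | $\mathsf J(A,a,C,d,a',w):Ca'w$ |

The families $C$ may take values in any universe. We omit arguments that can be inferred. The empty type is added in Section 8.

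We assume the usual $\beta$ laws for all the eliminations, and the following $\eta$ laws, where $h:\Pi(w{:}A+B)\,Cw$:

$$
\begin{array}{ll}
(1\eta) & w=\ast\quad\text{for } w:1,\\
(\Sigma\eta) & \mathsf{pair}(\mathsf{fst}\,w,\mathsf{snd}\,w)=w,\\
(+\eta) & \mathsf{case}(C,\ \lambda a.h(\mathsf{inl}\,a),\ \lambda b.h(\mathsf{inr}\,b),\ w)=hw.
\end{array}
$$

By $(+\eta)$, an equation with a variable $w:A+B$ holds as soon as it holds for $\mathsf{inl}\,a$ and for $\mathsf{inr}\,b$. We then say that it, and each of its substitution instances, holds *by cases*.

Let $2$ be $1+1$ at level $0$, with $\mathsf{tt}=\mathsf{inl}\,\ast$ and $\mathsf{ff}=\mathsf{inr}\,\ast$. A *condition* is a term of type $2$. By cases, the conditions over a context $\Gamma$ make a Boolean algebra $\mathcal B(\Gamma)$. For a condition $c$ and $s,t:A$, let $(c\,?\,s:t)$ be the term, defined with $\mathsf{case}$, that is $s$ when $c$ is $\mathsf{tt}$ and $t$ when $c$ is $\mathsf{ff}$. For $h:A\to A'$ we have by cases

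$$
(?)\qquad h(c\,?\,s:t)=(c\,?\,hs:ht).
$$

We need to compare terms of different types. Let $E_i$ be the closed type $\Sigma(X{:}U_i)X$. For $t:A$ of level $i$, let $\hat t$ be the term $(A,t)$ of type $E_i$. Every term of type $E_i$ is $\hat t$ for exactly one $t$. For terms of the same level, $s=t$ means $\hat s=\hat t$, which includes equality of their types. We say that $s$ and $t$ *agree under* $c$, and write $s\approx_c t$, when

$$
(c\,?\,\hat s:\hat t)=\hat t.
$$

If $s$ and $t$ have the same type, this is equivalent by $(?)$ to $(c\,?\,s:t)=t$.

**Agreement Lemma.**

1. *The relation $\approx_c$ is an equivalence relation. If $s\approx_c t$ for $s,t:A$, then $hs\approx_c ht$ for every $h:A\to A'$.*
2. *The conditions $c$ with $s\approx_c t$ make an ideal of $\mathcal B(\Gamma)$, which contains $\mathsf{tt}$ if and only if $s=t$.*
3. *For a condition $b$, we have $b\approx_c\mathsf{tt}$ if and only if $c\le b$, and $b\approx_c\mathsf{ff}$ if and only if $c\le\neg b$.*

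*Proof.* Passing to $\hat s$ and $\hat t$, we may assume that the types are the same. By cases, $(c\,?\,(c\,?\,s:t):r)=(c\,?\,s:r)$ and $(c\,?\,t:t)=t$. So $s\approx_c t$ holds if and only if $(c\,?\,s:r)=(c\,?\,t:r)$ for every $r$. Together with $(?)$, this gives 1.

For 2, use $(c\wedge d\,?\,s:t)=(d\,?\,(c\,?\,s:t):t)$ and $(c\vee d\,?\,s:t)=(c\,?\,s:(d\,?\,s:t))$. Assertion 3 is a Boolean calculation. $\dashv$

## 3 Codes

Let $\Lambda$ be the simply typed lambda calculus with one atomic type $o$ and with $1$, $\times$, $\to$ and $+$, all with their $\beta$ and $\eta$ laws. We rely on two published results.

**Decidability of $\Lambda$** ([G95], [ADHS01]). *Equality of terms of $\Lambda$ is decidable.*

**Completeness of $\Lambda$** ([DS00]). *Let $o$ be interpreted by an infinite set, and the other types by a singleton, cartesian products, full function sets and disjoint unions. Two terms are equal in $\Lambda$ if and only if they have the same value for all values of their free variables.*

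A *former* is one of the following terms of $\mathbb T$, taken over the context of its displayed parameters. Different choices of levels give different formers.

- The *constructors* are $U_i$, $\Pi(A,B)=\Pi(x{:}A)Bx$, and the terms in the first two columns of the table in Section 2.
- The *destructors* are $\mathsf{app}(A,B,a,w)=wa$, the terms $\mathsf{fst}$, $\mathsf{snd}$, $\mathsf{rec}$ and $\mathsf J$ of the table, and $\mathsf{val}(A,B,w)$. For $w:A+B$, the last is defined by taking $\widehat{\mathsf{val}}$ to be $\hat a$ when $w$ is $\mathsf{inl}\,a$, and $\hat b$ when $w$ is $\mathsf{inr}\,b$.
- The former $\mathsf{tag}(A,B,w)$ is the condition that is $\mathsf{tt}$ when $w$ is $\mathsf{inl}\,a$, and $\mathsf{ff}$ when $w$ is $\mathsf{inr}\,b$.

The context of parameters of every former has a closed instance. To obtain one, take all type parameters to be $1$ and all families to be constantly $1$.

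We reserve in $\Lambda$ a variable $F:o^k\to o$ for each former $F$ with $k$ parameters, variables $\mathsf{lam}_{ij}:o\times(o\to o)\to o$, and a variable $\mathsf{test}:o\to 1+1$. The variables of $\mathbb T$ are also taken as variables of type $o$. A *code* is a term of $\Lambda$ of type $o$ given by the grammar

$$
e::=x\ \mid\ F(e,\dots,e)\ \mid\ \mathsf{lam}_{ij}(e,\lambda x.e)\ \mid\ (\mathsf{test}\,e\ ?\ e:e).
$$

For a term $t$ and a condition $c$ over $\Gamma$, we define inductively three judgements:

$$
\Gamma;c\vdash t\Downarrow e,\qquad \Gamma;c\vdash t\Uparrow e,\qquad \Gamma;c\vdash t\Updownarrow e.
$$

They say that under $c$ the term $t$ has respectively the *normal*, *neutral* or *test* code $e$. We omit $\Gamma$ and $c$ where they do not change.

- (var) For a variable $x$ of $\Gamma$, we have $x\Uparrow x$.
- (con) If $F$ is a constructor and $t_j\Downarrow e_j$ for all $j$, then $F(t_1,\dots,t_k)\Downarrow F(e_1,\dots,e_k)$.
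- (des) If $F$ is a destructor, $t_j\Downarrow e_j$ for $j<k$, and $t_k\Uparrow e_k$, then $F(t_1,\dots,t_k)\Uparrow F(e_1,\dots,e_k)$. When $F$ is $\mathsf{tag}$, we have the same rule with $\Updownarrow$ in the conclusion.
- (fun) If $f:\Pi(x{:}A)B$, with $A$ and $B$ of levels $i$ and $j$, and if $A\Downarrow d$ and $\Gamma,x{:}A;c\vdash fx\Downarrow e$, then $f\Downarrow\mathsf{lam}_{ij}(d,\lambda x.e)$.
- (base) If $t:A$ and $t\Uparrow e$, then $t\Downarrow e$, provided that $A\Uparrow d$ for some $d$, or that $A$ agrees under $c$ with a universe, with $N$ or with an identity type.
- (conv) If $s\approx_c t$ and $t\Downarrow e$, then $s\Downarrow e$. The same holds with $\Uparrow$.
- (split) If $\Gamma;c\vdash b\Updownarrow d$, and $\Gamma;c\wedge b\vdash t\Downarrow e_1$, and $\Gamma;c\wedge\neg b\vdash t\Downarrow e_2$, then $\Gamma;c\vdash t\Downarrow(\mathsf{test}\,d\ ?\ e_1:e_2)$.

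All terms here are ordinary well-typed terms of $\mathbb T$; the condition $c$ has no part in their typing. A *code of* $t$ is an $e$ with $\Gamma;\mathsf{tt}\vdash t\Downarrow e$. For example, a variable $x:2$ has the code

$$
(\mathsf{test}(\mathsf{tag}(1,1,x))\ ?\ \mathsf{inl}(1,1,\ast):\mathsf{inr}(1,1,\ast)).
$$

The judgements are recursively enumerable. By induction on derivations, they are preserved, with the same code, when variables are added to $\Gamma$ and when $c$ is replaced by a smaller condition. We use this without comment.

## 4 Points

A context *extends* $\Delta$ when it is obtained by appending zero or more variables to $\Delta$. A condition $b$ over $\Delta$ is *splitting* when the following holds for every term $t$ and condition $c$ over every extension of $\Delta$: if $t$ has a normal code under $c\wedge b$ and one under $c\wedge\neg b$, then it has one under $c$. Let $\mathcal S(\Delta)$ be the set of splitting conditions. They remain splitting in extensions of $\Delta$.

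**Splitting Lemma.**

1. *The set $\mathcal S(\Delta)$ is a Boolean subalgebra of $\mathcal B(\Delta)$.*
2. *If $a\in\mathcal S(\Delta)$ and $\Delta;a\vdash b\Updownarrow e$, then $a\wedge b\in\mathcal S(\Delta)$.*
3. *The members of $\mathcal S(\Delta)$ under which a given term has a normal code make an ideal of $\mathcal S(\Delta)$.*

*Proof.* Clearly $\mathcal S(\Delta)$ contains $\mathsf{tt}$ and is closed under negation. Let $a$ be splitting, and let $b$ be either splitting or as in 2. Suppose that $t$ has normal codes under $c\wedge a\wedge b$ and under $c\wedge\neg(a\wedge b)$. The second gives normal codes under $c\wedge a\wedge\neg b$ and under $c\wedge\neg a$. The assumption on $b$ gives one under $c\wedge a$, and then the assumption on $a$ gives one under $c$. This proves 1 and 2.

The set in 3 is closed downwards, and it contains $\mathsf{ff}$ because $t\approx_{\mathsf{ff}}\ast$. If it contains $a$ and $b$, then splitting $a\vee b$ along $a$ shows that it contains $a\vee b$. $\dashv$

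A *point* is a pair $p=(\Delta,u)$, where $u$ is an ultrafilter of $\mathcal S(\Delta)$. We put $(\Delta,u)\le(\Delta',u')$ when $\Delta'$ extends $\Delta$ and the members of $u$, weakened, belong to $u'$. The Boolean prime ideal theorem yields the following.

- (P1) An ideal of $\mathcal S(\Delta)$ that does not contain $\mathsf{tt}$ is disjoint from $u$ for some point $(\Delta,u)$.
- (P2) Let $(\Delta,u)$ be a point and let $\Delta'$ extend $\Delta$. An ideal of $\mathcal S(\Delta')$ that contains no member of $u$ is disjoint from $u'$ for some point $(\Delta',u')\ge(\Delta,u)$.

For $p=(\Delta,u)$ and terms over $\Delta$, write $s\approx_p t$ when $s\approx_c t$ for some $c\in u$. The equivalence classes are the *germs* at $p$. The germs of $\mathsf{tt}$ and $\mathsf{ff}$ differ at every point.

For a closed type $X$, let $X_p$ be the set of germs of the terms $g:X+1$ with $\mathsf{tag}\,g\approx_p\mathsf{tt}$. These are to be thought of as terms of type $X$ defined only near $p$. A closed function $h:X\to Y$ acts on them through $h+1$, and weakening gives maps $X_p\to X_q$ for $p\le q$. So we have a functor from closed types to $\mathit{Set}^P$, where $P$ is the partially ordered set of points.

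If $X$ has a closed term, then $\mathsf{inl}$ has a retraction $r:X+1\to X$, and $\mathsf{inl}(rg)\approx_{\mathsf{tag}\,g}g$ by cases. In that case we identify $X_p$ with the set of germs of terms of type $X$. In particular, $(E_i)_p$ is the set of germs of all terms of level $i$. Its members are the *elements* at $p$. The first projection $E_i\to U_i$ assigns to each element its *type*, which is in $(U_i)_p$.

**Pair Lemma.** *The set $1_p$ is a singleton. For closed $X$ and $Y:X\to U_i$, the functions $(x,y)\mapsto x$ and $(x,y)\mapsto\hat y$ induce a bijection from $\Sigma(X,Y)_p$ to the set of pairs $(\xi,a)$, where $\xi\in X_p$ and $a$ is an element of type $Y(\xi)$.*

*Proof.* The first assertion follows from $(1\eta)$. Let $Z$ be $X+1$, let $z_0$ be $\mathsf{inr}\,\ast$, and let $Y':Z\to U_i$ be $Y$ on the left summand and $1$ on the right one. By cases, $\Sigma(X,Y)+1$ is isomorphic to $\Sigma(Z,Y')$. Under this isomorphism, our map sends the germ of $(z,y)$, where $\mathsf{tag}\,z\approx_p\mathsf{tt}$, to the germs of $z$ and $y$.

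Suppose that $z\approx_c z'$ and $y\approx_c y'$, and let $m$ be $(c\,?\,(z,y):(z',y'))$. By $(?)$ we have $\mathsf{fst}\,m=z'$ and $\widehat{\mathsf{snd}\,m}=\hat y'$. So $m=(z',y')$, and the map is injective.

Suppose next that we are given $z$ and $a:A$, with $A\approx_c Y'z$ for some $c\in u$. Put $z_1=(c\,?\,z:z_0)$, and define $a_1$ by $\hat a_1=(c\,?\,\hat a:\hat\ast)$. The type of $a_1$ is

$$
(c\,?\,A:1)=(c\,?\,Y'z:Y'z_0)=Y'z_1.
$$

So $(z_1,a_1)$ is a term of $\Sigma(Z,Y')$, and its components have the same germs as $z$ and $a$. Hence the map is surjective. $\dashv$

For any partially ordered set $P$, call a functor from closed types to $\mathit{Set}^P$ a *functor of elements* when it satisfies the Pair Lemma. The following vocabulary makes sense for every such functor.

By the lemma, the members of $(U_i)_p$ may be identified with the elements of type $U_i$. We write $\mathrm{El}(A)$ for the set of elements of type $A$. A context $\Gamma$ may be viewed as a closed iterated $\Sigma$ type, and the members of $\Gamma_p$ are called *environments*. A term $t$ over $\Gamma$ gives a closed function $\hat t$ into some $E_i$, and hence for each environment $\gamma$ an element $t[\gamma]$, the *value* of $t$.

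By the Pair Lemma, an environment for $x_1{:}A_1,\dots,x_n{:}A_n$ is just a sequence of elements $a_1,\dots,a_n$, with $a_k$ of type $A_k[a_1,\dots,a_{k-1}]$. By functoriality,

$$
t(s_1,\dots,s_n)[\gamma]=t[\,s_1[\gamma],\dots,s_n[\gamma]\,].
$$

So the equations of $\mathbb T$ hold for elements. We write $f\cdot a$ for $\mathsf{app}[A,B,a,f]$; the intended $A$ and $B$ will always be given with $f$.

We return to germs. If a context $\Theta$ has a closed instance, then every environment for $\Theta$ at $(\Delta,u)$ consists of the germs of the terms of a substitution from $\Delta$ to $\Theta$. We say that these terms *represent* the environment. This applies to the parameters of every former.

**Extensionality Lemma.** *Let $f$ and $f'$ be different elements at $p$, of types $\Pi[A,B]$ and $\Pi[A,B']$, for the same former $\Pi$. Then there are a point $q\ge p$ and a variable $y$, whose germ at $q$ has type $A$, such that $f\cdot y\ne f'\cdot y$ at $q$.*

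*Proof.* Let $p=(\Delta,u)$. The context of parameters $A,B,f,B',f'$ has a closed instance, so we may represent these elements by terms over $\Delta$. Consider the ideal of those $c\in\mathcal S(\Delta,y{:}A)$ for which $fy\approx_c f'y$. If it contains no member of $u$, then (P2) gives $q$.

Suppose that it contains $c\in u$. Let $k,k':A\to E_j$ be $\lambda y.\widehat{fy}$ and $\lambda y.\widehat{f'y}$. By $(?)$ and the $\eta$ law of $\Pi$, we have $k\approx_c k'$. The function

$$
k\longmapsto\big(\Pi(y{:}A)\,\mathsf{fst}(ky),\ \lambda y.\mathsf{snd}(ky)\big)
$$

sends $k$ to $\hat f$ and $k'$ to $\hat f'$. So $f\approx_c f'$, contrary to the assumption. $\dashv$

## 5 Reflection and reification

Fix a partially ordered set $P$ and a functor of elements into $\mathit{Set}^P$. We argue in the internal language of $\mathit{Set}^P$, which is extensional type theory with the cumulative universes $\mathcal U_0,\mathcal U_1,\dots$ of [HS97]. All constructions are therefore natural in the points of $P$.

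A *setting* consists of $P$, the functor, and two families of sets $\mathrm{Nf}(a)$ and $\mathrm{Ne}(a)$ indexed by elements, all in the least universe, together with the following operations.

- (O1) For each constructor $F$ and environment $\theta$ for its parameters, there is a map $F:\mathrm{Nf}(\theta_1)\times\dots\times\mathrm{Nf}(\theta_k)\to\mathrm{Nf}(F[\theta])$. For each destructor there is such a map with $\mathrm{Ne}$ in the last factor and in the target.
- (O2) For $f$ of type $\Pi[A,B]$, there is a map

$$
\mathsf{lam}:\ \mathrm{Nf}(A)\times\prod_{a\in\mathrm{El}(A)}\big(\mathrm{Ne}(a)\to\mathrm{Nf}(f\cdot a)\big)\ \longrightarrow\ \mathrm{Nf}(f).
$$

- (O3) For $a$ of type $U_i$, $N$ or $\mathsf{Id}[\theta]$, there is a map $\mathsf{base}:\mathrm{Ne}(a)\to\mathrm{Nf}(a)$. For $a$ of any type $A$, and $n\in\mathrm{Ne}(A)$, there is a map $\mathsf{base}_n:\mathrm{Ne}(a)\to\mathrm{Nf}(a)$.
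- (O4) For $w$ of type $A+B$, there is a map from $\mathrm{Nf}(A)\times\mathrm{Nf}(B)\times\mathrm{Ne}(w)$ to the disjoint union

$$
\{(a,n)\mid w=\mathsf{inl}[A,B,a],\ n\in\mathrm{Ne}(a)\}\ \sqcup\ \{(b,n)\mid w=\mathsf{inr}[A,B,b],\ n\in\mathrm{Ne}(b)\}.
$$

A *structure* $\mathbf A$ on an element $A$ of type $U_i$ consists of a member of $\mathrm{Nf}(A)$, called its *name*, a family of sets $\mathbf A(a)\in\mathcal U_i$ for $a\in\mathrm{El}(A)$, and maps

$$
{\uparrow}:\mathrm{Ne}(a)\to\mathbf A(a),\qquad {\downarrow}:\mathbf A(a)\to\mathrm{Nf}(a),
$$

called *reflection* and *reification*. We write $\mathbf a$ for a member of $\mathbf A(a)$, and leave the index $a$ implicit when $\mathbf a$ is an argument.

We now define structures for all the type constructors. One rule is common to the clauses below:

(R) *Whatever is built by a constructor $F$ from parameters $\mathbf t_1,\dots,\mathbf t_k$ has the reification $F({\downarrow}\mathbf t_1,\dots,{\downarrow}\mathbf t_k)$.*

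For a type constructor, (R) specifies the name of the structure.

*Universes.* The set $\mathbf U_i(A)$ is the set of structures on $A$, and ${\downarrow}\mathbf A$ is the name of $\mathbf A$. For $n\in\mathrm{Ne}(A)$, the structure ${\uparrow}n$ has the name $\mathsf{base}(n)$, the family $\mathrm{Ne}$, the identity as reflection, and $\mathsf{base}_n$ as reification.

*Functions.* Let $\mathbf A$ be a structure on $A$, and let $\mathbf B$ assign to each $\mathbf a\in\mathbf A(a)$ a structure $\mathbf B\mathbf a$ on $B\cdot a$. Over $f$ we take the set of functions $\mathbf f$ that assign to each $a$ and $\mathbf a\in\mathbf A(a)$ a member of $(\mathbf B\mathbf a)(f\cdot a)$. We put

$$
\begin{aligned}
{\downarrow}\mathbf B&=\mathsf{lam}({\downarrow}\mathbf A,\ \lambda a\,n.\,{\downarrow}(\mathbf B({\uparrow}n))),\\
{\downarrow}\mathbf f&=\mathsf{lam}({\downarrow}\mathbf A,\ \lambda a\,n.\,{\downarrow}(\mathbf f({\uparrow}n))),\\
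({\uparrow}n)\,\mathbf a&={\uparrow}\mathsf{app}({\downarrow}\mathbf A,{\downarrow}\mathbf B,{\downarrow}\mathbf a,n).
\end{aligned}
$$

The first formula agrees with the second at the type $A\to U_j$.

*Unit and pairs.* For $1$ we take singletons. Over $w$ of type $\Sigma[A,B]$ we take the pairs $(\mathbf a,\mathbf b)$ with $\mathbf a\in\mathbf A(\mathsf{fst}\,w)$ and $\mathbf b\in(\mathbf B\mathbf a)(\mathsf{snd}\,w)$. Reification is given by (R), since $(1\eta)$ and $(\Sigma\eta)$ hold for elements. Reflection for pairs is

$$
{\uparrow}n=\big({\uparrow}\mathsf{fst}({\downarrow}\mathbf A,{\downarrow}\mathbf B,n),\ {\uparrow}\mathsf{snd}({\downarrow}\mathbf A,{\downarrow}\mathbf B,n)\big).
$$

*Coproducts.* Over $w$ we take

$$
\{(a,\mathbf a)\mid w=\mathsf{inl}[A,B,a],\ \mathbf a\in\mathbf A(a)\}\ \sqcup\ \{(b,\mathbf b)\mid w=\mathsf{inr}[A,B,b],\ \mathbf b\in\mathbf B(b)\}.
$$

The two injections interpret $\mathsf{inl}$ and $\mathsf{inr}$, and $\mathsf{case}$ is interpreted by distinguishing the summands. Reification is given by (R). To reflect $n$, apply (O4) to $({\downarrow}\mathbf A,{\downarrow}\mathbf B,n)$, and then reflect the resulting member of $\mathrm{Ne}(a)$ or $\mathrm{Ne}(b)$.

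*Natural numbers.* The family $\mathbf N$ is inductively generated by a member of $\mathbf N(\mathsf{zero})$, by maps $\mathbf N(m)\to\mathbf N(\mathsf{suc}\,m)$, and by maps ${\uparrow}:\mathrm{Ne}(w)\to\mathbf N(w)$. Reification is given by (R) and by ${\downarrow}{\uparrow}n=\mathsf{base}(n)$. The constant $\mathsf{rec}$ is interpreted by recursion, with its two $\beta$ laws and the clause

$$
\mathbf{rec}(\mathbf C,\mathbf z,\mathbf s,{\uparrow}n)={\uparrow}\mathsf{rec}({\downarrow}\mathbf C,{\downarrow}\mathbf z,{\downarrow}\mathbf s,n).
$$

*Identity.* Given $\mathbf A$, $\mathbf a$ and $\mathbf a'$, we take over $w$ the disjoint union of two sets. The first is $\mathrm{Ne}(w)$, whose injection is ${\uparrow}$. The second has at most the one member $\mathbf{refl}$, which is present when $(a,\mathbf a)=(a',\mathbf a')$ and $w=\mathsf{refl}[A,a]$. Reification is as for $N$. The interpretation of $\mathsf J$ returns $\mathbf d$ on $\mathbf{refl}$, and

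$$
\mathbf J(\mathbf A,\mathbf a,\mathbf C,\mathbf d,\mathbf a',{\uparrow}n)={\uparrow}\mathsf J({\downarrow}\mathbf A,{\downarrow}\mathbf a,{\downarrow}\mathbf C,{\downarrow}\mathbf d,{\downarrow}\mathbf a',n).
$$

**Model Lemma.** *In every setting these clauses determine an interpretation of $\mathbb T$. It assigns to a context $\Gamma$ a family of sets $\Gamma^\circ(\gamma)$, indexed by environments. For $\boldsymbol\gamma\in\Gamma^\circ(\gamma)$, it assigns to a type $A$ a structure $A^\circ\boldsymbol\gamma$ on $A[\gamma]$, and to a term $t:A$ a member $t^\circ\boldsymbol\gamma$ of $(A^\circ\boldsymbol\gamma)(t[\gamma])$.*

*Proof.* Consider the contexts, types and terms of $\mathbb T$ equipped with data of the stated kind. Equip a substitution $\sigma$ from $\Gamma$ to $\Theta$ with maps $\Gamma^\circ(\gamma)\to\Theta^\circ(\sigma[\gamma])$, and let it act by composition. The empty context gets a singleton, and

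$$
(\Gamma,x{:}A)^\circ(\gamma,a)=\sum_{\boldsymbol\gamma\in\Gamma^\circ(\gamma)}(A^\circ\boldsymbol\gamma)(a).
$$

By the description of environments in Section 4, this is a category with families.

The data for a term of type $U_i$ are exactly the data for a type of level $i$. Abstraction and application are interpreted by abstraction and application of functions. They land over the right elements because $(\lambda x.t)[\gamma]\cdot a=t[\gamma,a]$. The structure for $\Pi(x{:}A)B$ is defined from $A[\gamma]$, $(\lambda x.B)[\gamma]$ and their structures, so it commutes with substitution. The constants are interpreted by the clauses above.

Each required equation has a component in $\mathbb T$, where it holds by assumption, and a component concerning the added data. For $\Pi$, $\Sigma$ and $1$ the latter is a law of functions, pairs or singletons. The $\beta$ laws of $\mathsf{case}$, $\mathsf{rec}$ and $\mathsf J$ hold by definition. The law $(+\eta)$ holds because every member of the family for a coproduct lies in one of its two summands.

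So we have a model, with a structure-preserving projection to $\mathbb T$. As $\mathbb T$ is freely generated, the projection has a structure-preserving section. $\dashv$

## 6 Existence and soundness of codes

We apply the Model Lemma in two settings. The first is built on germs.

**Existence Lemma.** *Every term has a code. At every point, every element of type $2$ is $\mathsf{tt}$ or $\mathsf{ff}$.*

*Proof.* Take the points and germs of Section 4. For the germ $a$ of $t$ at $(\Delta,u)$, let $\mathrm{Nf}(a)$ be a singleton if $t$ has a normal code under some member of $u$, and empty otherwise. Define $\mathrm{Ne}(a)$ likewise with neutral codes. By (conv) these properties do not depend on the choice of $t$, and they persist at later points.

For (O1), represent $\theta$ by terms, take the meet of the conditions under which they have their codes, and apply (con) or (des). For (O3), apply (base).

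For (O2) at $p=(\Delta,u)$, represent $A$, $B$ and $f$ by terms. At every point $(\Delta,x{:}A;\,u')\ge p$, the variable $x$ has a neutral code. So by hypothesis $fx$ has a normal code under some member of $u'$. By part 3 of the Splitting Lemma and (P2), it has one under some member of $u$. Now (fun) applies.

For (O4), represent $A$, $B$ and $w$ by terms, and let $b$ be $\mathsf{tag}(A,B,w)$. Then $b$ has a test code under some $c\in u$. By part 2 of the Splitting Lemma, $c\wedge b$ is splitting, so $u$ contains $c\wedge b$ or $c\wedge\neg b$. Thus the germ of $b$ is $\mathsf{tt}$ or $\mathsf{ff}$, and it remains so at later points.

Suppose it is $\mathsf{tt}$. Define with $\mathsf{case}$ a triple $(A',B',a')$ of parameters for $\mathsf{inl}$, which is $(A,B,a)$ when $w$ is $\mathsf{inl}\,a$, and $(1,1,\ast)$ otherwise. By cases,

$$
A'\approx_b A,\qquad B'\approx_b B,\qquad a'\approx_b\mathsf{val}(A,B,w),\qquad \mathsf{inl}(A',B',a')\approx_b w.
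$$

So the element $a=\mathsf{val}[A,B,w]$ has type $A$, and $w=\mathsf{inl}[A,B,a]$. By (O1), the set $\mathrm{Ne}(a)$ is inhabited. We return $a$ in the left summand. The case $\mathsf{ff}$ is symmetric, and the resulting map is natural in $p$.

We thus have a setting. Let $t$ be a term over $\Delta$, and let $p=(\Delta,u)$ be a point. The germs of the variables of $\Delta$ make an environment $\gamma$, and $t[\gamma]$ is the germ of $t$. By (var) we can reflect these variables one after another, which gives a member $\boldsymbol\gamma$ of $\Delta^\circ(\gamma)$ at $p$. Then ${\downarrow}(t^\circ\boldsymbol\gamma)$ shows that $t$ has a normal code under some member of $u$. As $u$ is arbitrary, part 3 of the Splitting Lemma and (P1) show that $t$ has one under $\mathsf{tt}$.

Finally, an element of type $2$ is the germ of a condition $t$. The summand in which $t^\circ\boldsymbol\gamma$ lies shows that this germ is $\mathsf{tt}$ or $\mathsf{ff}$. $\dashv$

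An *algebra* is a set $O$ in the least universe, interpreting $o$, together with values for the reserved variables $F$, $\mathsf{lam}_{ij}$ and $\mathsf{test}$. For an assignment $\nu$ of members of $O$ to the other variables, let $e[\nu]\in O$ be the value of the code $e$.

An algebra yields our second setting. The set $P$ has one point, and the functor of elements sends every type to a singleton. Both $\mathrm{Nf}$ and $\mathrm{Ne}$ are $O$. The operations (O1) and (O2) are those of the algebra, and those of (O3) are identities. The operation (O4) sends $(d_1,d_2,n)$ to $\mathsf{val}(d_1,d_2,n)$, placed in the left summand if $\mathsf{test}(\mathsf{tag}(d_1,d_2,n))$ is true, and in the right one otherwise.

In this setting $\Gamma^\circ$ is simply a set, and $2$ is interpreted by two truth values. For an assignment $\nu$, define $\boldsymbol\gamma_\nu\in\Gamma^\circ$ by giving to each variable $x$ of $\Gamma$ in turn the component ${\uparrow}\nu(x)$.

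**Soundness Lemma.** *Let an algebra and $\nu$ be given, and suppose that $c^\circ\boldsymbol\gamma_\nu$ is true. Then*

$$
\begin{array}{lll}
\Gamma;c\vdash t\Downarrow e & \text{implies} & {\downarrow}(t^\circ\boldsymbol\gamma_\nu)=e[\nu],\\
\Gamma;c\vdash t\Uparrow e & \text{implies} & t^\circ\boldsymbol\gamma_\nu={\uparrow}e[\nu],\\
\Gamma;c\vdash t\Updownarrow e & \text{implies} & t^\circ\boldsymbol\gamma_\nu=\mathsf{test}(e[\nu]).
\end{array}
$$

*Proof.* We use induction on derivations. The case (var) is the definition of $\boldsymbol\gamma_\nu$, and the case (con) is (R). For (des), the cases of $\mathsf{app}$, $\mathsf{fst}$, $\mathsf{snd}$, $\mathsf{val}$ and $\mathsf{tag}$ are the definitions of reflection, and those of $\mathsf{rec}$ and $\mathsf J$ are their displayed clauses.

For (fun), note that $\boldsymbol\gamma_\nu$ extended by ${\uparrow}n$ is $\boldsymbol\gamma_{\nu[x\mapsto n]}$. Apply the induction hypothesis for every $n\in O$, and then the definition of ${\downarrow}\mathbf f$.

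If $s\approx_c t$, then $\hat s$ and $\hat t$ have the same interpretation at $\boldsymbol\gamma_\nu$, since $c$ is true there. So $s$ and $t$ denote the same member of the same structure. This settles (conv). It also shows that in (base) the structure of $A$ is that of a universe, of $N$ or of an identity type, or else, by the induction hypothesis, of the form ${\uparrow}n$. In each of these ${\downarrow}{\uparrow}$ is the identity.

In (split), the induction hypothesis gives $b^\circ\boldsymbol\gamma_\nu=\mathsf{test}(d[\nu])$. We apply it again to the branch selected by this truth value. $\dashv$

## 7 Coherence

It remains to separate the codes of different terms in some algebra. The difficulty is that $\mathsf{test}$ must be a function. Hence tests that should receive opposite answers must be separated as well.

Let $D$ be a derivation of one of our three judgements, with context $\Gamma$, condition $c$ and term $t$. Let $p=(\Delta,u)$ be a point, and let $\nu$ send the variables of $\Gamma$ to variables of $\Delta$. We call $(D,\nu)$ an *instance* at $p$ when the germs of the variables $\nu(x)$ make an environment $\gamma$ for $\Gamma$, and $c[\gamma]=\mathsf{tt}$. The *value* of the instance is $t[\gamma]$.

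We define the *head* and the *children* of an instance by recursion on $D$, according to its last rule.

- For (var), with the variable $x$, the head is $\nu(x)$ and there are no children.
- For (con) and (des), the head is the former. The child with index $j$ is the derivation of the $j$-th premise, with $\nu$.
- For (fun), the head is $\mathsf{lam}_{ij}$. The child with index $0$ is the derivation for $A$, with $\nu$. For each variable $y$ of $\Delta$ whose germ has type $A[\gamma]$, the child with index $y$ is the derivation for $fx$, with $\nu[x\mapsto y]$.
- For (base) and (conv), the head and children are those of the derivation of the premise concerning $t$ in these rules, with $\nu$.
- For (split), the element $b[\gamma]$ is $\mathsf{tt}$ or $\mathsf{ff}$ by the Existence Lemma. The head and children are those of the derivation of the corresponding branch, with $\nu$.

In the last two clauses we pass to an instance with the same value. For (conv), this follows by evaluating $(c\,?\,\hat s:\hat t)=\hat t$ at $\gamma$. At a later point an instance remains an instance, keeps its head and its children, and may acquire further children.

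The relation of *clash* between instances at $p$ is defined inductively. Two instances clash when their heads differ, or when their heads are the same and two of their children with the same index clash. A clash persists at later points.

**Clash Lemma.** *Two instances with different values at $p$ clash at some point $q\ge p$.*

*Proof.* We use induction on the height of the first derivation, for all points at once. We may assume that both derivations end with (var), (con), (des) or (fun), and that the heads are the same. The head is not a variable, since the values would then be equal.

If the head is a former $F$, the values are $F[\theta]$ and $F[\theta']$, where $\theta$ and $\theta'$ are the sequences of the values of the children. So two children with the same index have different values, and the induction hypothesis applies.

Let the head be $\mathsf{lam}_{ij}$. If the children with index $0$ have different values, the induction hypothesis applies to them. Otherwise the two functions have the same domain at $p$. The Extensionality Lemma gives a later point and a variable $y$ such that the children with index $y$ have different values there. We apply the induction hypothesis at that point. $\dashv$

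**Separation Lemma.** *Let $s$ and $t$ be different terms of the same level over $\Gamma$, with the codes $d$ and $e$. Then $d[\nu]\ne e[\nu]$ for some algebra and some $\nu$.*

*Proof.* Fix derivations $D_s$ and $D_t$ of the two codes. By the Agreement Lemma and (P1), there is a point $p_0$ over $\Gamma$ at which the germs of $s$ and $t$ differ. With the identity assignment $\iota$, the pairs $(D_s,\iota)$ and $(D_t,\iota)$ are instances with different values at $p_0$. So they clash at some $p_1\ge p_0$.

Let $V$ be the countably infinite set of all variable names. There are countably many $(D,\nu)$ with $D$ a subderivation of $D_s$ or $D_t$, and $\nu$ a map from the variables of its context to $V$. List all pairs of these, each pair infinitely often, and continue the chain $p_1\le p_2\le\dots$ as follows. If the $n$-th pair consists of instances at $p_n$ with different values, choose $p_{n+1}$ so that they clash there. Otherwise let $p_{n+1}=p_n$.

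From now on, an instance is one of the listed $(D,\nu)$ that is an instance at some $p_n$. Its children are those that it has at some $p_n$. A *test instance* is one whose judgement has $\Updownarrow$. Since $\mathsf{tt}$ and $\mathsf{ff}$ differ at every point, the construction ensures:

(†) *Every test instance with value $\mathsf{tt}$ clashes at some $p_n$ with every test instance with value $\mathsf{ff}$.*

Let $O$ be the set of well-founded trees with three kinds of node. These are leaves labelled by members of $V$, nodes labelled by a former and having one subtree for each parameter, and nodes labelled $\mathsf{lam}_{ij}$ and having subtrees indexed by $\{0\}\cup V$. We regard $V$ as a subset of $O$. Each former acts by building its node. The tree $\mathsf{lam}_{ij}(\tau,\varphi)$ has $\tau$ at index $0$, and $\varphi(y)$ at each index $y\in V$.

A tree *fits* an instance when its root is labelled by the head of the instance, and every child of the instance is fitted by the subtree with the same index. By induction on clashes, no tree fits two instances that clash. We complete the algebra by declaring $\mathsf{test}(\tau)$ true if and only if $\tau$ fits some test instance with value $\mathsf{tt}$.

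We claim that for every instance $(D,\nu)$, where $D$ derives the code $e'$, the tree $e'[\nu]$ fits $(D,\nu)$. We use induction on $D$. Every case except (split) is immediate from the definitions.

For (split), let the first premise be $b\Updownarrow d'$. By the induction hypothesis, $d'[\nu]$ fits the corresponding test instance. If that instance has value $\mathsf{tt}$, then $\mathsf{test}(d'[\nu])$ is true. If it has value $\mathsf{ff}$, then by (†) the tree $d'[\nu]$ fits no test instance with value $\mathsf{tt}$, and $\mathsf{test}(d'[\nu])$ is false. So the code and the instance select the same branch, to which the induction hypothesis applies. This proves the claim.

The trees $d[\iota]$ and $e[\iota]$ fit two instances that clash. Hence they are different. $\dashv$

We can now prove our main result.

**$\mathbb T$ Coherence.** *Let $s$ and $t$ be terms of the same level over the same context, and let $d$ and $e$ be any codes of them. Then $s=t$ in $\mathbb T$ if and only if $d=e$ in $\Lambda$.*

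*Proof.* If $s=t$, the Soundness Lemma gives $d[\nu]=e[\nu]$ for every algebra and every $\nu$. In particular this holds for all algebras on the set of natural numbers. By the Completeness of $\Lambda$, we have $d=e$.

If $s\ne t$, the Separation Lemma gives an interpretation of $\Lambda$ in sets in which $d$ and $e$ differ. So $d\ne e$. $\dashv$

Each algebra gives a functor $\Gamma\mapsto\Gamma^\circ$ from $\mathbb T$ to the category of sets. The Soundness and Separation Lemmas show also that these functors are jointly faithful.

## 8 Decidability

**Decidability of $\mathbb T$.** *Equality of terms, of types and of arrows of $\mathbb T$ is decidable.*

*Proof.* Given two well-formed terms of the same level over the same context, enumerate derivations until a code of each has been found. The search ends by the Existence Lemma. Then decide whether the two codes are equal in $\Lambda$. The answer is correct by $\mathbb T$ Coherence. Types are terms of universes, and arrows are finite sequences of terms. $\dashv$

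It follows that well-formedness of fully annotated expressions is decidable too. One checks the subexpressions first, and what remains to be checked are equations between things already known to be well formed.

The strengthening property, which we had to do without, is now a consequence.

**Strengthening.** *If two terms over $\Gamma$ become equal when variables are added to $\Gamma$, then they are equal over $\Gamma$.*

*Proof.* Their codes over $\Gamma$ remain codes over the larger context. Apply $\mathbb T$ Coherence in both contexts. $\dashv$

**Decidability with Postulates.** *Equality remains decidable when $\mathbb T$ is extended by a recursive sequence of constants without new equations, each with a closed type that may mention the earlier constants.*

*Proof.* A derivation uses finitely many constants. So two terms are equal in the extension if and only if they are equal in $\mathbb T$ when some initial segment of the constants is read as variables placed before the context. By Strengthening, any initial segment over which both terms are well formed will do, and such a segment can be found by search. $\dashv$

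This covers the empty type of intensional type theory, which is a type constant with elimination constants and no equations. It covers also function extensionality and univalence, taken as axioms.

## 9 The modalities of $S5$ in $\mathbb T$

Work over the context $W{:}U_0,\ Q{:}W\to U_0$. Let $\mathcal C$ be the category whose objects are the terms $A:W\to U_0$, and whose arrows from $A$ to $B$ are the terms of type $\Pi(w{:}W)(Aw\to Bw)$. It is cartesian closed and has binary coproducts.

By the $\beta$ and $\eta$ laws, the functor that sends a type to the constant family has $\Sigma$ as left adjoint and $\Pi$ as right adjoint. This trijunction gives on $\mathcal C$ a dyad in the sense of [DP11] (Section 8), with

$$
\Box A=\lambda w.\,\Pi(v{:}W)Av,\qquad \Diamond A=\lambda w.\,\Sigma(v{:}W)Av.
$$

Since $\Diamond$ is left adjoint to $\Box$, the distributions of $\Box$ over products and of $\Diamond$ over coproducts are isomorphisms. So is the distribution of products over coproducts. These are the isomorphisms that stand in the way of the relational models of [DP11]. By Section 8, equality of arrows in $\mathcal C$ is nevertheless decidable.

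Let $S5_{\Box\Diamond}$ be the free dyad on one object. Its maximality ([DP11], Section 11) says that it collapses to a preorder when any new equation is added together with all its instances obtained by appending a modality.

**Conservativity.** *The functor from $S5_{\Box\Diamond}$ to $\mathcal C$ that preserves the dyad and sends the generating object to $Q$ is faithful.*

*Proof.* Suppose it identifies two different arrows. By substituting for the variable $Q$, we see that it identifies also the two sides of all the instances of this equation. By maximality, it identifies all arrows with the same source and target. In particular, the two counit arrows from $\Box\Box Q$ to $\Box Q$,

$$
\lambda w\,h\,v.\,hvv\qquad\text{and}\qquad\lambda w\,h\,v.\,hwv,
$$

are equal in $\mathbb T$. But they differ in the ordinary interpretation of $\mathbb T$ in sets, when $W$ and all the values of $Q$ are the same two-element set. $\dashv$
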